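\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{3-Alterfolds and Hyperplane Bisections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Liu, Ming, Wang and Wu that a spherical fusion category determines a unique partition function on decorated 3-alterfolds compatible with the four handle moves.
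We take a state sum over convex cells that need not meet face to face.
Any two such decompositions are compared by cutting them with hyperplanes, and each handle move becomes the deletion of a single inner cell.
The proof uses no theorem on stellar moves, Pachner moves, shellings or handle slides, and no previously constructed invariant of handlebodies.
We also recover the characterization of the partition function by link surgery.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A 3-alterfold is a closed oriented 3-manifold divided by a surface into an $A$-colored and a $B$-colored region.
Liu, Ming, Wang and Wu \cite{LMWW} decorate the surface with diagrams of a spherical fusion category $\cC$.
Their main theorem \cite[Theorem 3.9]{LMWW} provides a unique partition function $Z$ which changes in a prescribed way when a handle of index $0$, $1$, $2$ or $3$ is recolored.
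A companion result \cite[Theorem 3.31]{LMWW} characterizes $Z$ by link surgery.
We prove both in full, as Theorems \ref{thm:main} and \ref{thm:surgery}.

The difficulty is existence, since different ways of dismantling the $B$-colored region must give the same number.
The original proof starts from the handlebody invariant of \cite{Liu19,CGPT} and its string-genus relation.
It then applies the shelling theorem \cite{Lic99}, the relative bistellar theorem, and the invariance argument for the Turaev--Viro sum.
Related constructions, several of them more general, also import a substantial topological theorem.
Walker \cite{Wal21} uses the theorem that handle decompositions are related by slides and cancellations.
Bartlett \cite{Bar22} uses Juh\'asz's presentation of the bordism category.
More recently, Runkel and Wang \cite{RW26} combine the handlebody invariant with PLCW decompositions, and Feng and Liu \cite{FL26} use the shellable subdivisions of Adiprasito and Benedetti together with a separate proof of isotopy invariance.
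The proof below needs only triangulations, collars, general position on a surface and, for uniqueness, the existence of one handle decomposition.
It has three steps.

Firstly, cutting by hyperplanes turns any two convex decompositions of a polyhedron into the same one (Lemma \ref{lem:hyperplane}).
This replaces all the topological theorems above.
The argument is classical, and we claim no novelty for it.
The idea of using linear bisections as the basic move is taken from Siebenmann's proof of the Reidemeister--Singer theorem \cite{Sie15}.

Secondly, the state sum is unchanged by a bisection, by one elementary identity in each dimension (Lemma \ref{lem:bisection}).
The sum is that of Turaev--Viro and Barrett--Westbury \cite{TV92,BW96}, with a diagram on the boundary as in \cite{Wal21,LMWW}.
The three computations are essentially those of Girelli--Oeckl--Perez \cite{GOP02} and Balsam--Kirillov \cite{BK10}.
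The latter paper and Kirillov's \cite{Kir12} are the closest earlier work; there the sufficiency of bisections is deduced from Alexander's theorem on stellar moves.

Thirdly, because our cells need not meet face to face, the core of any handle, however knotted, is a single convex cell for a suitable embedding in Euclidean space (Lemma \ref{lem:core}).
Recoloring the handle deletes this cell and keeps all other inner cells, so the four moves are read off from the formula without computation.
Aligning a handle with a simplex is already the idea of \cite{LMWW}.
Our contribution is the observation that this one class of decompositions supports all three steps, which makes the proof short and self-contained.

The paper is arranged as follows.
Section 2 collects the algebraic identities and the hyperplane lemma.
In Section 3 we state and prove the two theorems.
In Section 4 we record what the proof uses.

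\section{Preliminaries}

This section contains one lemma from algebra and one from convex geometry.

\subsection{Fusion Categories and Graphical Calculus}

Let $\cC$ be a spherical fusion category over an algebraically closed field $\kk$ of characteristic zero.
Let $\Irr(\cC)$ be a set of representatives of its simple objects, and write $d_a=d_{a^*}\neq0$ for the dimension of $a\in\Irr(\cC)$.
The global dimension $\mu=\sum_a d_a^2$ is nonzero \cite[Theorem 7.21.12]{EGNO}.
Put $N_{ab}^c=\dim\Hom(c,a\otimes b)$.

A \emph{diagram} on an oriented surface consists of directed strands colored by objects and coupons colored by morphisms.
Functions of diagrams are extended linearly to formal sums.
An \emph{$\Omega$-colored} loop is the sum over $a\in\Irr(\cC)$ of the $a$-colored loop with weight $d_a$.

We use the standard graphical calculus \cite{BW96,TV17}.
A diagram on an oriented sphere has a value in $\kk$, invariant under orientation preserving homeomorphisms.
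Suppose that a transverse circle cuts the sphere into two disks, and divide the crossing strands into two consecutive groups.
The disks then have values $x\in\Hom(U,V)$ and $y\in\Hom(V,U)$, where $U$ and $V$ are read from the two groups, and the sphere has value $\Tr(yx)$.
This pairing is nondegenerate.
We write $\phi,\phi'$ for corresponding members of dual bases, and put
\[
\star=\sum_\phi\phi\otimes\phi'\in\Hom(U,V)\otimes\Hom(V,U).
\]
This tensor is determined by the pairing.
As a way of filling the two disks, it therefore depends neither on the bases nor on the grouping of the strands.

\begin{lemma}\label{lem:algebra}
Let $U,V$ be objects of $\cC$.
\begin{enumerate}
\item $\Tr(yx)=\sum_\phi\Tr(\phi'x)\Tr(y\phi)$ for $x\in\Hom(U,V)$ and $y\in\Hom(V,U)$.
\item $\star=\sum_a d_a\sum_{\phi,\psi}\psi\phi\otimes\phi'\psi'$, where $\phi$ and $\psi$ run over bases of $\Hom(U,a)$ and $\Hom(a,V)$.
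\item $\sum_{a,b}d_ad_bN_{ab}^c=\mu d_c$ for $c\in\Irr(\cC)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), expand $x$ in the basis $\phi$.
For (2), the composites $\psi\phi$ form a basis of $\Hom(U,V)$ by semisimplicity.
By Schur's lemma, $\Tr(\phi_1'\psi_1'\psi_2\phi_2)$ vanishes unless both composites pass through the same $a$, and then it equals $d_a^{-1}\Tr(\psi_1'\psi_2)\Tr(\phi_1'\phi_2)$.
So the dual basis is $d_a\phi'\psi'$.
For (3), note that $\sum_b N_{ab}^cd_b=\dim(a^*\otimes c)=d_ad_c$.
\end{proof}

\subsection{Convex Decompositions and Bisections}

As is customary in dimension three, manifolds, diagrams and homeomorphisms are piecewise linear (PL).
Let $N$ be a compact oriented 3-manifold, possibly disconnected or with boundary.
We use the following textbook facts \cite{RS72}.
\begin{itemize}
\item[(P1)] Given finitely many compact subpolyhedra of $N$ and PL maps from them to Euclidean spaces, $N$ has a triangulation in which the subpolyhedra are full subcomplexes and the maps are affine on simplices.
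(A subcomplex is full if it contains every simplex whose vertices it contains.)
\item[(P2)] Two finite graphs in a surface can be made transverse by a small isotopy, supported near the points where they are not yet transverse.
An isotopy of $\partial N$ extends over a collar to $N$.
\item[(P3)] $N$ is obtained from a collar of $\partial N$ by attaching finitely many handles.
\end{itemize}

\begin{definition}
A \emph{convex decomposition} of $N$ consists of a PL embedding $N\subset\bR^n$ and a finite set $K$ of convex polytopes, called \emph{cells}, such that their relative interiors partition $N$ and the boundary of each cell is a union of cells.
\end{definition}

A facet of a cell may be a union of many cells.
Still, $K$ is a regular cell complex, and so it has the usual incidence properties of a regular cell complex on a manifold.
Call cells of dimension $0,1,2$ vertices, edges and faces.
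Then $\partial N$ is a union of cells, the \emph{boundary} cells; the others are \emph{inner}.
An inner face lies in two 3-cells.
The faces and 3-cells around an edge alternate.
They form a single cycle if the edge is inner, and otherwise a chain from one boundary face to another.

A hyperplane $H$, with closed half-spaces $H^\pm$, \emph{splits} a cell $\sigma$ if $\sigma$ has points strictly on both sides of $H$.
Replacing such a cell by the three cells $\sigma\cap H^+$, $\sigma\cap H^-$ and $\sigma\cap H$ is a \emph{bisection}, provided that the result is again a convex decomposition.

\begin{lemma}\label{lem:hyperplane}
Two convex decompositions $K,L$ with the same embedding $N\subset\bR^n$ can be turned into the same decomposition by finitely many bisections.
\end{lemma}

\begin{proof}
Choose a finite set $\cH$ of hyperplanes such that every cell of $K$ and of $L$ is an intersection of half-spaces $H^\pm$ with $H\in\cH$.
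Partition $\bR^n$ into \emph{strata} according to the position of a point (on, above or below) relative to each $H\in\cH$.
Every cell of $K$ is a union of strata, and hence so is its relative interior.

Fix $H\in\cH$, and let $\sigma$ be a cell of least dimension split by $H$.
No cell of $\partial\sigma$ is split, so $\partial\sigma\cap H$ and $\partial\sigma\cap H^\pm$ are unions of cells.
Thus $\sigma$ can be bisected, which lowers the number of cells split by $H$.
Continue until there are none, and treat each member of $\cH$ in turn.
The relative interior of every cell remains a union of strata, and at the end it lies in a single stratum.
So the final cells are the closures of the strata contained in $N$.
The same holds starting from $L$.
\end{proof}

\section{Partition Function over 3-Alterfolds}

We recall the definitions of \cite{LMWW}, construct the partition function, and then turn to surgery.

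\subsection{3-Alterfolds and Elementary Moves}

\begin{definition}
A \emph{$\cC$-decorated 3-alterfold} $(M,\Sigma,\Gamma)$ consists of a closed oriented 3-manifold $M$, a closed surface $\Sigma\subset M$ separating an $A$-colored region from a $B$-colored region, and a diagram $\Gamma$ on $\Sigma$.
Homeomorphic triples are identified.
We write $N$ for the closure of the $B$-colored region, so that $\Sigma=\partial N$.
The diagram is read from inside $N$; that is, $\Sigma$ has the opposite of the boundary orientation of $N$.
We write $M_A$ and $M_B$ for $M$ colored entirely by $A$ or by $B$.
\end{definition}

Put $|y|=\sum_j|y_j|$ and $D^k=\{y\in\bR^k:|y|\le1\}$.
For $0\le i\le3$, let $Q=D^i\times D^{3-i}$ be embedded in $N$ with $Q\cap\partial N=\partial D^i\times D^{3-i}$.
\textbf{Move $i$} recolors the handle
\[
h=\{(x,y)\in Q:|y|<\tfrac12\}
\]
from $B$ to $A$; the rest of $Q$ is merely a collar of the handle.
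The new $B$-colored region is $N'=N\setminus h$, and the new diagram $\Gamma'$ is as follows.
\begin{itemize}
\item \textbf{Moves 0 and 3:} $\Gamma$ misses $Q$, and $\Gamma'=\Gamma$.
\item \textbf{Move 1:} $\Gamma$ misses $Q$, and $\Gamma'$ is $\Gamma$ together with the $\Omega$-colored belt circle $\{0\}\times\{|y|=\frac12\}$.
\item \textbf{Move 2:} $\Gamma$ crosses $Q$ in parallel strands $P\times D^1$, where $P\subset\partial D^2$ is finite.
To form $\Gamma'$, attach the cut strands to one coupon on each of the disks $D^2\times\{\pm\frac12\}$, and fill this pair of coupons with $\star$.
\end{itemize}

\subsection{The Partition Function}

\begin{theorem}[{\cite[Theorem 3.9]{LMWW}}]\label{thm:main}
For every $\zeta\in\kk^\times$ there is exactly one $\kk$-valued function $Z$ on $\cC$-decorated 3-alterfolds with the following properties.
\begin{itemize}
\item \textbf{Normalization:} $Z(M_A)=1$ for all $M$.
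\item \textbf{Disjoint Union:} $Z$ is multiplicative under disjoint union.
\item \textbf{Homeomorphisms:} $Z$ depends only on the pair $(N,\Gamma)$ up to orientation preserving homeomorphism.
\item \textbf{Planar Graphical Calculus:} $Z$ is unchanged when the part of $\Gamma$ in a disk is replaced by a linear combination of diagrams with the same value.
\item \textbf{Moves 0--3:} Moves $0$, $1$, $2$, $3$ multiply $Z$ by $\zeta\mu$, $\zeta^{-1}$, $\zeta$, $\zeta^{-1}$ respectively.
\end{itemize}
\end{theorem}

We will define a sum with one factor for each inner cell, and show that it does not depend on the decomposition.
Move $i$ will then delete one $i$-cell, as in the following table.
\[
\begin{tabular}{c|c|c|c}
Move & Cell & Factor & After the move\\ \hline
0 & vertex & $\mu^{-1}$ & lost\\
1 & edge & sum over $a$ with weight $d_a$ & supplied by the $\Omega$-colored circle\\
2 & face & $\star$ & supplied by the two coupons\\
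3 & 3-cell & value $1$ of the empty diagram & lost
\end{tabular}
\]

Let $K$ be a convex decomposition of $N$ which is \emph{transverse} to $\Gamma$: the diagram avoids the vertices, its coupons avoid the edges, and its strands cross the edges transversely.
Choose a sense of rotation around each inner edge, and let $\ell$ color each inner edge by an object.
Mark one interior point on each inner edge, and mark the points where $\Gamma$ crosses boundary edges.
Every marked point now has a color and a sense of rotation around its edge.
On a boundary edge both come from the strand of $\Gamma$, which runs from one end of the chain of faces to the other.

For a 3-cell $t$, draw a diagram $\Gamma_t^\ell$ on the sphere $\partial t$, read from inside $t$.
On the boundary faces of $t$ it is $\Gamma$.
On each inner face $f$ of $t$ it has one empty coupon, joined radially to the marked points on $\partial f$.
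The strand through a marked point has the color of that point and follows its sense of rotation.
An inner face $f$ carries two coupons, one for each adjacent 3-cell.
Their legs have opposite directions and opposite cyclic orders, so the pair can be filled with $\star$, which we denote by $\star_f$.

\begin{definition}
Let $v(K)$ be the number of inner vertices. The \emph{state sum} is
\begin{equation}\label{eq:sum}
S_K(N,\Gamma)=\mu^{-v(K)}\sum_{\ell}\ \prod_{e}d_{\ell(e)}\
\Big\langle\bigotimes_t\Gamma_t^\ell\,,\ \bigotimes_f\star_f\Big\rangle .
\end{equation}
Here $e$, $f$, $t$ run over the inner edges, inner faces and 3-cells, and $\ell$ over the colorings by $\Irr(\cC)$.
The bracket means that we fill the coupons and multiply the values of the spheres.
\end{definition}

\begin{lemma}\label{lem:additive}
Fix the colors of all inner edges except $e$, and let $W(X)$ be the bracket in \eqref{eq:sum} when $e$ is colored by an arbitrary object $X$. Then
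\[
W(X)=\sum_{c\in\Irr(\cC)}\dim\Hom(c,X)\,W(c).
\]
\end{lemma}

\begin{proof}
Write $X\cong\bigoplus_s c_s$ with $c_s\in\Irr(\cC)$, with inclusions $\iota_s$ and projections $\pi_s$.
For a face $f$ around $e$, collect its other legs into an object $U$. Then
$\star_f=\sum_s\sum_\phi\iota_s\phi\otimes\phi'\pi_s$, where $\phi$ runs over a basis of $\Hom(U,c_s)$.
So $W(X)$ is a sum over one index $s$ for each face around $e$.
On the 3-cell between two consecutive faces, the strand through $e$ carries $\pi_{s'}\iota_s=\delta_{ss'}\,\mathrm{id}$.
The faces form a single cycle, so all the indices must agree, and $W(X)=\sum_sW(c_s)$.
\end{proof}

In particular $W(X)$ depends only on the isomorphism class of $X$.
Reversing the sense around $e$ amounts to dualizing its color, so $S_K$ does not depend on the chosen senses.
It is also unchanged if $\Gamma$ is moved by an isotopy of $\partial N$ preserving each boundary cell, because each $\Gamma_t^\ell$ then changes by an isotopy.

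\begin{lemma}\label{lem:bisection}
If $K'$ is a bisection of $K$ and is transverse to $\Gamma$, then $S_{K'}(N,\Gamma)=S_K(N,\Gamma)$.
\end{lemma}

\begin{proof}
Bisecting a boundary cell changes neither the inner cells nor the diagrams $\Gamma_t^\ell$. Three cases remain.

\textbf{A 3-cell.}
The boundary of the new face cuts $\Gamma_t^\ell$ into two disks, with values $x$ and $y$.
The diagrams on the two new 3-cells are these disks closed up by $\phi'$ and $\phi$.
Apply Lemma \ref{lem:algebra}(1).

\textbf{An inner face.}
The face $f$ becomes two faces separated by a new inner edge, whose color $a$ is summed with weight $d_a$.
On one side of $f$ the two new coupons, joined by the $a$-colored strand, compose to $\psi\phi$.
On the other side they compose to $\phi'\psi'$.
By Lemma \ref{lem:algebra}(2), the sum is $\star_f$.

\textbf{An inner edge.}
Give both halves of $e$ the sense of $e$, and color them by $a$ and $b$.
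On every 3-cell around $e$, the strand through $e$ becomes two parallel strands between the same coupons.
Their left-to-right order is determined by the sense and the orientation of $N$, so it is the same on all these 3-cells.
Hence, naming the halves in that order, the bracket is $W(a\otimes b)$.
There is one more inner vertex, and Lemmas \ref{lem:additive} and \ref{lem:algebra}(3) give
\[
\mu^{-1}\sum_{a,b}d_ad_b\,W(a\otimes b)=\mu^{-1}\sum_{a,b,c}d_ad_bN_{ab}^c\,W(c)=\sum_cd_c\,W(c).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:independence}
The number $S(N,\Gamma):=S_K(N,\Gamma)$ is the same for all convex decompositions $K$ transverse to $\Gamma$, whatever their embeddings.
\end{proposition}

\begin{proof}
Such decompositions exist by (P1) and (P2). Let $K$ and $L$ be two of them.
We may assume that no point of $\Gamma$ lies on edges of both.
Indeed, we can transport $L$ and its embedding by a homeomorphism of $(N,\Gamma)$ that slides points along the strands, and this does not change $S_L$.

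By (P1), there is a triangulation $T$ of $N$ on whose simplices both embeddings are affine.
It is a convex decomposition for either embedding, and formula \eqref{eq:sum} does not depend on which is used.
Lemma \ref{lem:hyperplane} joins $K$ to $T$, and $T$ to $L$, by a finite chain of bisections and their inverses.

Let $G\subset\partial N$ be the finite graph formed by all boundary edges and vertices occurring in the chain.
Slide each crossing of $\Gamma$ with an edge of $K$ or $L$ slightly along that edge, off the vertices of $G$.
Then use (P2), away from the edges of $K$ and $L$, to make $\Gamma$ transverse to $G$.
These isotopies preserve every boundary cell of $K$ and of $L$, so they change neither $S_K$ nor $S_L$.
Lemma \ref{lem:bisection} now applies at each step of the chain.
\end{proof}

It remains to find a decomposition suited to a given move.
For a sign vector $s\in\{-,0,+\}^{3-i}$, let $Q_s$ be the closure of $\{(x,y)\in Q:\sgn y=s\}$.
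In particular $Q_0=D^i\times\{0\}$ is the core of the handle.

\begin{lemma}\label{lem:core}
In the setting of Move $i$, there are convex decompositions $K$ of $N$ and $K'$ of $N'$ with the following properties.
\begin{enumerate}
\item The inner cells of $K$ meeting $h$ are exactly the $Q_s$.
\item $K'$ is obtained from $K$ by deleting $Q_0$ and the boundary cells meeting $h$, and replacing each $Q_s$ with $s\ne0$ by the inner cell $Q_s\cap\{|y|\ge\frac12\}$ and the boundary cell $Q_s\cap\{|y|=\frac12\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (P1), triangulate $N$ so that $Q$ is a full subcomplex, the coordinates $(x,y)$ are affine on its simplices, and each of the functions $y_j$ and $|y|-\frac12$ has constant sign on each of its open simplices.
Send each vertex in $Q$ to $(x,y,0)\in\bR^3\times\bR^m$, send the $m$ other vertices to the standard basis of $0\times\bR^m$, and extend affinely.
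This map is injective.
Indeed, by fullness each point is a convex combination of one point $q\in Q$ and some vertices outside $Q$.
The last $m$ coordinates of its image determine all the weights, and the first three then determine $q$ if its weight is nonzero.

In this embedding the $Q_s$ are convex polytopes whose relative interiors partition the interior of the ball $Q$.
Let $K$ consist of the $Q_s$ and of the simplices that miss this interior.
The boundary of $Q_s$ consists of smaller $Q_{s'}$ and of simplices in $\partial Q$, so $K$ is a convex decomposition.
Statement (1) holds because $h$ is open in $N$ and $h\cap\partial Q\subset\partial N$.
The new cells in (2) are convex because $|y|$ is affine on each $Q_s$.
Their boundaries consist of other new cells and, by the sign condition, of simplices in $\partial Q\setminus h$.
So $K'$ is a convex decomposition too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
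Define
\[
Z(M,\Sigma,\Gamma)=\zeta^{\chi(N)}S(N,\Gamma).
\]

\textbf{Normalization, Disjoint Union, Homeomorphisms:}
By Proposition \ref{prop:independence} we may compute with the empty triangulation, a disjoint union of triangulations, and a transported triangulation, respectively.

\textbf{Planar Graphical Calculus:}
Triangulate $N$.
By an isotopy, shrink the disk into the interior of a boundary triangle and make the rest of the diagram transverse.
The replacement then affects the diagram on a single 3-cell, and preserves its value.

\textbf{Move $i$:}
The manifold $N$ is the union of $N'$ and a ball, which meet in $D^i\times\partial D^{3-i}$.
Hence $\chi(N')=\chi(N)+(-1)^i$, which accounts for the powers of $\zeta$.
We must show that $S(N',\Gamma')$ equals $\mu S(N,\Gamma)$ for $i=0$, and $S(N,\Gamma)$ otherwise.

Take $K$ and $K'$ from Lemma \ref{lem:core}.
If $i=2$, slide $P$ along $\partial D^2$ so that the segments $P\times D^1$ miss the vertices of $K$.
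In all cases, put $\Gamma$ in general position outside $Q$.
This changes $(N,\Gamma)$ and $(N',\Gamma')$ only by homeomorphisms, and makes $K$ transverse to $\Gamma$ and $K'$ transverse to $\Gamma'$.
The inner cells of $K'$ correspond to the inner cells of $K$ other than $Q_0$, with the same incidences.
We compare the two sums term by term.
\begin{itemize}
\item $i=0$. The new boundary cells carry no strands, so the diagrams on corresponding 3-cells agree.
Only the factor $\mu^{-1}$ of the vertex $Q_0$ is lost.
\item $i=1$. In each of the four faces around $Q_0$, the edge $Q_0$ is replaced by a boundary edge which the belt circle crosses once.
In each of the four 3-cells around $Q_0$, an arc of this circle joins two such crossings.
So coloring the circle by $a$ gives the same diagrams as coloring $Q_0$ by $a$.
Both colors are summed with weight $d_a$.
\item $i=2$. The two coupons of the face $Q_0$ are replaced by the two new coupons of $\Gamma'$.
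They have the same legs and the same filling $\star$.
\item $i=3$. The 3-cell $Q_0$ carries the empty diagram, whose value is $1$.
\end{itemize}

\textbf{Uniqueness:}
We follow \cite[Remark 3.6]{LMWW}.
Let $Z'$ satisfy Planar Graphical Calculus and Moves 0--3. We claim that
\begin{equation}\label{eq:unique}
Z'(M,\Sigma,\Gamma)=Z'(M_A)\,Z(M,\Sigma,\Gamma).
\end{equation}
Since $N$ is homeomorphic to the complement of an open collar, (P3) shows that it can be emptied by removing handles one at a time.
We induct on their number; for $N=\emptyset$ the claim is clear.
After an isotopy of the handles, the first one misses $\Gamma$ if its index is $0$ or $1$, and meets $\Gamma$ in parallel strands if its index is $2$.
If its index is $3$, Planar Graphical Calculus replaces the diagram on its boundary by a multiple of the empty one.
The corresponding move now applies.
It multiplies both sides of \eqref{eq:unique} by the same nonzero scalar and leaves one handle fewer.
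This proves \eqref{eq:unique}, and Normalization gives $Z'=Z$.
\end{proof}

\begin{remark}
For a triangulation of a closed manifold $M$, formula \eqref{eq:sum} is the state sum of \cite{TV92,BW96}, and $\chi(M)=0$.
So $Z(M_B)=TV_\cC(M)$.
The invariance of this number has been proved along the way.
\end{remark}

\subsection{Link Surgery}

Let $L$ be a framed link with $|L|$ components in the interior of $N$, and let $M_L$ be the result of surgery on $L$.
Instead of doing surgery, we can recolor a tubular neighborhood $L_\epsilon$ by $A$ and draw on $\partial L_\epsilon$ the diagram $\Gamma_L$ of $\Omega$-colored framing longitudes.

\begin{theorem}[{\cite[Theorem 3.31]{LMWW}}]\label{thm:surgery}
The function $Z$ is the only one that satisfies Disjoint Union, Planar Graphical Calculus, Moves 0--3 and the following two conditions.
\begin{itemize}
\item \textbf{$\bS^3$ Normalization:} $Z(\bS^3_A)=1$.
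\item \textbf{Surgery Move:} $Z(M_L,\Sigma,\Gamma)=\mu^{-|L|}Z(M,\Sigma\sqcup\partial L_\epsilon,\Gamma\sqcup\Gamma_L)$.
\end{itemize}
\end{theorem}

\begin{proof}
We check the Surgery Move as in \cite{LMWW}.
Each solid torus glued in by the surgery is recolored by one Move 0 and one Move 1.
This multiplies $Z$ by $\mu$ and leaves an $\Omega$-colored meridian, which is a framing longitude of $L$.
The resulting decorated $B$-colored region is that of the right-hand side.

Let $Z'$ satisfy the listed conditions.
By \eqref{eq:unique} and Disjoint Union, it suffices to prove $Z'(M_A)=1$ for connected $M$.
By the Lickorish--Wallace theorem \cite{Lic62,Wal60}, every closed connected oriented 3-manifold $M$ contains a framed link $L$ with $M_L\cong\bS^3$.
Using \eqref{eq:unique} and the Surgery Move for both functions, we get
\begin{align*}
Z(\bS^3_B)=Z'(\bS^3_B)&=\mu^{-|L|}Z'(M,\partial L_\epsilon,\Gamma_L)\\
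&=Z'(M_A)\,\mu^{-|L|}Z(M,\partial L_\epsilon,\Gamma_L)=Z'(M_A)\,Z(\bS^3_B).
\end{align*}
Moves 0 and 3 give $Z(\bS^3_B)=\mu^{-1}\ne0$, so $Z'(M_A)=1$.
\end{proof}

\section{Summary and Further Research}

The existence of $Z$ rests on the three identities of Lemma \ref{lem:algebra}, one for each dimension in which a cell can be bisected, and on two facts about convex polytopes, Lemmas \ref{lem:hyperplane} and \ref{lem:core}.
Isotopy invariance of the diagram needs no separate computation, since it is a case of homeomorphism invariance.
The Lickorish--Wallace theorem enters only in the uniqueness part of Theorem \ref{thm:surgery}.
Characteristic zero was used only to know that $\mu\neq0$, so both theorems hold over any algebraically closed field under this hypothesis.

Lemmas \ref{lem:hyperplane} and \ref{lem:core} hold in every dimension with the same proofs.
They may therefore also shorten the construction of the higher-dimensional alterfold theories of \cite{Liu24,FL26}.
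We have not checked the algebra and the general position arguments that this would require.

\end{document}
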